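\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sp}{\mathbb{S}^{2}}
\newcommand{\T}{\mathbb{S}^{1}}
\newcommand{\ZZ}{\widetilde{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\Tn}{Tn}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Quasiconformal uniformization of glued hemispheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gluing two hemispheres along an orientation-preserving circle homeomorphism $g$ produces a metric space $\ZZ$. We determine, with no assumption on $g$, when $\ZZ$ is quasiconformally equivalent to $\Sp$. This answers a question of Ikonen. The answer can be stated as a Liouville theorem, as the equality case of an energy inequality for $g$, or as a removability property of the part of the welding curve without tangents.

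When $g$ has an extension of exponentially integrable distortion, we replace Ikonen's absolute continuity hypothesis by a sharp series condition. For quasisymmetric $g$ we obtain an exact criterion in terms of logarithmic capacity.
\end{abstract}

\maketitle

\section{Introduction}
We give $\Sp$ its length distance $\sigma$ and identify it with the Riemann sphere. The equator $\T$ is then the unit circle, and the open hemispheres are $Z_1=\{|z|<1\}$ and $Z_2=\{|z|>1\}\cup\{\infty\}$.

Let $g\colon\T\to\T$ be an orientation-preserving homeomorphism. Attach each $x\in\partial Z_1$ to $g(x)\in\partial Z_2$, and take the largest pseudodistance for which both closed hemispheres are included by $1$-Lipschitz maps. Identifying points at distance zero gives a metric space $(\ZZ,d)$ with maps $\iota_i\colon\overline Z_i\to\ZZ$. The image of the equator is the \emph{seam}.

Ikonen \cite[Question 1.3]{Iko} asked for which $g$ the space $\ZZ$ is quasiconformally equivalent to $\Sp$, in the geometric sense. He gave a necessary condition \cite[Theorem 1.6]{Iko}: $g$ must be a \emph{welding homeomorphism}, with a conformally removable curve. Being a welding homeomorphism means that $g=\phi_2^{-1}\circ\phi_1$ on $\T$ for conformal maps $\phi_i\colon Z_i\to\Omega_i$ onto the two sides of a Jordan curve $\CC$, the \emph{welding curve}. He also gave a sufficient condition \cite[Theorem 1.5]{Iko}: $g^{-1}$ is absolutely continuous and $g$ has an extension of exponentially integrable distortion. For general metric spheres of finite area, quasiconformal equivalence to $\Sp$ is Rajala's reciprocality \cite{Raj}, and length spheres of finite area always have a weakly quasiconformal parametrization \cite{MW,NR}. These general results leave open which $g$ qualify.

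Let $v_g$ denote the derivative of $g$ with respect to arc length, and put
\[
A=\{x\in\T: v_g(x)\text{ exists and }0<v_g(x)<\infty\}.
\]
For $u\colon\T\to\mathbb C$ write $\mathcal E(u)=\sum_{n\in\mathbb Z}|n||\hat u(n)|^2$, and set
\[
\Lambda(g)=\inf\left\{\mathcal E(u)+\mathcal E(u\circ g^{-1}): u\text{ and }u\circ g^{-1}\text{ are Lipschitz},\ \hat u(1)=1\right\}.
\]
We will see that $2\le\Lambda(g)\le\infty$ for every $g$. The set of tangent points of a curve $\CC$ is denoted by $\Tn(\CC)$. Our main result is the following.

\begin{thm}\label{main}
For every orientation-preserving homeomorphism $g\colon\T\to\T$, the following are equivalent.
\begin{enumerate}
\item $\ZZ$ is quasiconformally equivalent to $\Sp$.
\item If $F_i\colon Z_i\to\mathbb C$, $i=1,2$, are holomorphic with finite Dirichlet integrals and $F_1=F_2\circ g$ almost everywhere on $A$, then $F_1$ and $F_2$ are constant.
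\item $\Lambda(g)=2$.
\item $g$ has a welding curve $\CC$ such that every compact $E\subset\CC$ with $\mathcal H^1(E\cap\Tn(\CC))=0$ has zero absolute area.
\end{enumerate}
\end{thm}

Conditions (2) and (3) involve only $g$, and they do not presuppose that a welding exists. The proof compares two Sobolev spaces: the closure $\V$ of the Lipschitz functions on $\ZZ$, and the space $\W$ of pairs of Sobolev functions whose traces match almost everywhere on $A$. They are dual under the Hodge star, and each of (1)--(4) is equivalent to $\V=\W$. The uniformizing map is obtained from the minimizer in (3).

The model for (2) and (3) is the theory of null sets of Ahlfors and Beurling \cite{AB}, together with the method of orthogonal decomposition \cite[Chapter V]{AS}. The boundary pairing we use is the symplectic form studied by Nag and Sullivan \cite{NS}. Sets of zero absolute area were linked to metric surfaces by Ikonen and Romney \cite{IR} and by Ntalampekos \cite{Nta}. In particular, ``(1)$\Rightarrow$(4)'' can also be deduced from \cite{Iko} and \cite[Theorem 1.2]{Nta}. The step from a meromorphic function to a parametrization is close in spirit to a theorem of Meier and Rajala \cite{MR}, which we do not use.

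Theorem \ref{main} leads to sharp explicit criteria. Let $\mathcal D_k$ be the partition of $\T$ into $2^k$ dyadic arcs, and let
\[
L_k=\max_{I\in\mathcal D_k}\log\frac1{|A\cap I|}\in(0,\infty],\qquad k\ge3 .
\]

\begin{thm}\label{david}
Suppose that $g$ extends to a homeomorphism of $\overline Z_2$ with exponentially integrable distortion. If
\begin{equation}\label{series}
\sum_{k\ge3}\frac{2^k}{L_k^2}=\infty,
\end{equation}
then $\ZZ$ is quasiconformally equivalent to $\Sp$.

Conversely, let $\ell_k>0$ satisfy $\sum 2^k/\ell_k^2<\infty$. Then there is a $g$ with such an extension and with $L_k\le\ell_k$ for all large $k$, for which $\ZZ$ is homeomorphic but not quasiconformally equivalent to $\Sp$.
\end{thm}

The hypothesis of \cite[Theorem 1.5]{Iko} is that $|A\cap I|=|I|$ for all arcs $I$. By Theorem \ref{david}, it is enough that $|A\cap I|\ge\exp(-C|I|^{-1/2})$, and the exponent $1/2$ cannot be increased. Related thickness conditions appear in the study of removable sets for Sobolev and Orlicz--Sobolev functions \cite{Kos,Kar}.

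For a Borel set $B\subset\T$, let $\capa B$ be the supremum of $\exp\iint\log|x-y|\,d\mu\,d\mu$ over probability measures $\mu$ with a bounded density that vanishes outside $B$. We set $\capa B=0$ if $|B|=0$. This version of logarithmic capacity ignores null sets, and $\capa B\le\capa\T=1$.

\begin{thm}\label{qs}
If $g$ is quasisymmetric, then $\ZZ$ is quasiconformally equivalent to $\Sp$ if and only if $\capa A=1$. Moreover, there is a quasisymmetric $g$ for which $\ZZ$ is homeomorphic but not quasiconformally equivalent to $\Sp$.
\end{thm}

The capacity condition is the analogue of the Ahlfors--Beurling description of compact subsets of a circle with zero absolute area \cite{AB}. The example answers Questions 7.3 and 7.5 of \cite{Iko} in the negative.

Section \ref{prelim} collects the known results we need. Section \ref{sob} establishes the duality of $\V$ and $\W$, and Sections \ref{param} and \ref{tangents} complete the proof of Theorem \ref{main}. Theorems \ref{david} and \ref{qs} are proved in Section \ref{fd}. In Section \ref{concl} we answer the two remaining questions of \cite{Iko}, which concern Cantor sets.

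\section{Preliminaries}\label{prelim}

\subsection{Notation}
Arc length measure on $\T$ is written $|\cdot|$ or $dx$. Boundary values are traces. For holomorphic functions with finite Dirichlet integral they agree almost everywhere with the radial limits. For the Newtonian space $N^{1,2}$, taken with respect to $\mathcal H^2$, see \cite{HKST}.

The Hodge star is given by $*dx=dy$ and $*dy=-dx$. It is conformally invariant, as is the $L^2$-norm of a $1$-form. A function $a+ib$ is holomorphic if and only if $db=*da$. Every square integrable $1$-form on $\Sp$ is an orthogonal sum $da+*db$ with $a,b\in W^{1,2}(\Sp)$.

\subsection{The glued space}
We have $|g(B)|=\int_Bv_g\,dx$ for Borel sets $B\subset A$, so $g|_A$ preserves null sets in both directions. Put $\nu=\min\{1,v_g\}\,dx$. Then $\nu\le dx$ and $g_*\nu\le dx$, and $\nu$ has the same null sets as $\chi_A\,dx$. We use the following results of \cite{Iko}.

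\begin{itemize}
\item[(G1)] (Lemmas 3.2, 3.3 and Proposition 3.6.) Each $\iota_i$ is a local isometry on $Z_i$. For $x,y\in\T$, the distance $d(\iota_1x,\iota_1y)$ is the smaller of the $\nu$-measures of the two arcs joining $x$ and $y$. For $p$ on the seam and $y\in\overline Z_i$,
\[
d(p,\iota_iy)=\min_{w\in\T}\{d(p,\iota_iw)+\sigma(w,y)\}.
\]
\item[(G2)] (Lemma 4.5.) If $g$ has a welding curve $\CC$ and $B\subset\CC$ is Borel, then $\mathcal H^1(B\cap\Tn(\CC))=0$ if and only if $\nu(\phi_1^{-1}(B))=0$.
\item[(G3)] (Theorem 1.6, Proposition 4.3 and Lemma 4.8.) For a welding homeomorphism, define $\Pi\colon\Sp\to\ZZ$ by $\Pi=\iota_i\circ\phi_i^{-1}$ on $\overline\Omega_i$. The space $\ZZ$ is quasiconformally equivalent to $\Sp$ if and only if $g$ is a welding homeomorphism, $\Pi$ is a homeomorphism, and $\varphi\circ\Pi^{-1}\in N^{1,2}(\ZZ)$ for every Lipschitz $\varphi\colon\Sp\to\mathbb R$. In that case $\Pi$ is $1$-quasiconformal.
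\end{itemize}

By (G1), the seam has zero area. If $\nu$ has full support, then no points are collapsed and $\ZZ$ is a topological sphere. We then identify the seam with $\T$ through $\iota_1$, so that $\nu$ is its length measure.

We also use the density of Lipschitz functions in energy \cite{AGS,EB}. It implies that each $u\in N^{1,2}(\ZZ)$ is the $L^2$-limit of Lipschitz functions whose pointwise Lipschitz constants are bounded in $L^2$.

\subsection{Sets of zero absolute area}
A compact $E\subsetneq\Sp$ with connected complement has \emph{zero absolute area} if every conformal embedding of $\Sp\setminus E$ into $\Sp$ omits a set of area zero. By \cite{AB}, this holds if and only if every holomorphic function on $\Sp\setminus E$ with finite Dirichlet integral is constant. It also holds if and only if all the embeddings are M\"obius. Such sets are totally disconnected and have zero area. Their class is quasiconformally invariant and contains the compact sets of zero length \cite{You}.

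The next fact is classical.

\begin{lemm}\label{ned}
Let $E$ have zero absolute area, and let $v\in W^{1,2}_{\rm loc}(\Sp\setminus E)$ with $dv\in L^2$. Then $dv=da$ almost everywhere for some $a\in W^{1,2}(\Sp)$.
\end{lemm}
\begin{proof}
We may take $v$ real. Write $dv=da+*db$ with $a,b\in W^{1,2}(\Sp)$. Then $b+i(v-a)$ is holomorphic off $E$ with finite Dirichlet integral, so it is constant.
\end{proof}

\section{Sobolev functions on the hemispheres}\label{sob}
If $|A|=0$, all four conditions of Theorem \ref{main} fail. Indeed, the seam is then a point, the pair $(z,0)$ violates (2), $\Lambda(g)=\infty$, and $E=\CC$ violates (4). From now until the end of Section \ref{tangents} we assume $|A|>0$.

We view a function $u$ on $\ZZ$ as the pair $u_i=u\circ\iota_i$. It is Lipschitz exactly when $u_1,u_2$ are Lipschitz and $u_1=u_2\circ g$ everywhere on $\T$. Define
\[
\W=\{(u_1,u_2)\in W^{1,2}(Z_1)\times W^{1,2}(Z_2): u_1=u_2\circ g\ \ \nu\text{-a.e.}\},
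\]
with the product norm $\|\cdot\|$. This is a closed subspace by the trace theorem. Let $\V\subset\W$ be the closure of the Lipschitz functions on $\ZZ$. Functions are real-valued unless stated otherwise, and we use the same letters for the complexified spaces.

Let $\mathcal L$ be the space of square integrable $1$-forms on $Z_1\cup Z_2$. Since $\nu\neq0$, the Poincar\'e and trace inequalities give
\begin{equation}\label{poinc}
\inf_{c\in\mathbb R}\|u-c\|\le C\|du\|_{\mathcal L},\qquad u\in\W.
\end{equation}
Hence $d\V$ and $d\W$ are closed in $\mathcal L$.

\begin{prop}\label{hodge}
We have the orthogonal decomposition $\mathcal L=d\V\oplus *d\W$. In particular,
\begin{equation}\label{iso}
\int_{Z_1\cup Z_2}du\wedge dv=0\qquad\text{for }u\in\V,\ v\in\W.
\end{equation}
Condition (2) of Theorem \ref{main} is equivalent to $\V=\W$, and also to $\mathcal L=d\V\oplus*d\V$.
\end{prop}
\begin{proof}
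If $u$ is Lipschitz on $\ZZ$, then by (G1) its derivative along the equator is $du_1=\varphi\,d\nu$, where $\varphi$ is bounded and $\int\varphi\,d\nu=0$. Every such $\varphi$ occurs, because $\nu\le dx$ and $g_*\nu\le dx$ make its primitive Lipschitz on both boundary circles. For arbitrary $v_i\in W^{1,2}(Z_i)$, Stokes' theorem gives
\begin{equation}\label{stokes}
\int_{Z_1\cup Z_2}dv\wedge du=\int_{\T}v_1\,du_1-\int_{\T}v_2\,du_2=\int_{\T}(v_1-v_2\circ g)\varphi\,d\nu .
\end{equation}
This proves \eqref{iso}, that is, $d\V\perp*d\W$.

Suppose that $*\beta\perp d\V$. Testing with $C_c^\infty(Z_i)$ shows that $\beta$ is closed, so $\beta=dv_i$ on $Z_i$ with $v_i\in W^{1,2}(Z_i)$. By \eqref{stokes}, $v_1-v_2\circ g$ is constant $\nu$-almost everywhere. Adding that constant to $v_2$ gives $v\in\W$. This proves the decomposition.

It follows that the orthogonal complement of $d\V$ in $d\W$ is $d\W\cap*d\W$. A nonzero element $db=*da$ of this space corresponds to a nonconstant holomorphic pair $a+ib\in\W$. Thus (2) is equivalent to $d\V=d\W$, and the remaining claims follow.
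\end{proof}

\begin{lemm}\label{lambda}
We have $\Lambda(g)\ge2$. Equality holds if and only if some complex $u\in\V$ satisfies $\bar\partial u=\chi_{Z_1}d\bar z$. In particular, (2) implies (3) in Theorem \ref{main}.
\end{lemm}
\begin{proof}
By conjugation, we may use the constraint $\hat u(-1)=1$ in the definition of $\Lambda(g)$. For complex $u\in\V$ put $D(u)=\frac1\pi\int_{Z_1\cup Z_2}(|u_z|^2+|u_{\bar z}|^2)$. Among extensions of given boundary data, $D$ is smallest for the harmonic one, where it equals $\mathcal E(u_1)+\mathcal E(u_2)$. Moreover, $\V$ contains $W_0^{1,2}(Z_1)\times W_0^{1,2}(Z_2)$. Hence $\Lambda(g)$ is the infimum of $D(u)$ over those $u\in\V$ with
\[
\hat u_1(-1)=\frac1\pi\int_{Z_1}u_{\bar z}=1.
\]
If finite, the infimum is attained, because $d\V$ is closed.

By \eqref{iso}, the Jacobian $|u_z|^2-|u_{\bar z}|^2$ has integral zero. Therefore
\[
D(u)=\frac2\pi\int_{Z_1\cup Z_2}|u_{\bar z}|^2\ge2\Big|\frac1\pi\int_{Z_1}u_{\bar z}\Big|^2=2,
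\]
with equality exactly when $\bar\partial u=\chi_{Z_1}d\bar z$.

If (2) holds, write $\chi_{Z_1}d\bar z=da+*db$ with complex $a,b\in\V$. Since $*d\bar z=i\,d\bar z$, comparing $(0,1)$-parts shows that $u=a+ib$ solves the equation.
\end{proof}

\begin{lemm}\label{unique}
Suppose $\V=\W$. If the trace of $v\in W^{1,2}(Z_1)$ vanishes almost everywhere on $A$, then it is zero. The same holds for $Z_2$ and $g(A)$. In particular, $\nu$ has full support.
\end{lemm}
\begin{proof}
Replace $v$ by $\min\{|v|,1\}$. For smooth $\varphi$, both $(v,0)$ and $(\varphi v,0)$ lie in $\W=\V$. So \eqref{iso} gives
\[
0=\int_{Z_1}dv\wedge d(\varphi v)=\frac12\int_{\T}v^2\,d\varphi .
\]
Thus the trace of $v^2$ is constant, and it vanishes on $A$. The argument for $Z_2$ is identical.
\end{proof}

\section{Quasiconformal parametrization}\label{param}
In this section we prove the following.

\begin{prop}\label{123}
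Conditions (1), (2) and (3) of Theorem \ref{main} are equivalent.
\end{prop}

Two lemmas are needed. In the first, the minimizer for $\Lambda(g)$ is turned into a pair of conformal maps.

\begin{lemm}\label{univ}
Suppose $\Lambda(g)=2$. Then $\V=\W$, and there is a pair $f=(f_1,f_2)$ of conformal maps $f_i\colon Z_i\to\Omega_i\subset\Sp$ with the following properties.
\begin{enumerate}
\item[(a)] The domains $\Omega_1,\Omega_2$ are disjoint, and $\Omega=\Omega_1\cup\Omega_2$ has full measure.
\item[(b)] $f_1=f_2\circ g$ almost everywhere on $A$.
\item[(c)] The map $v\mapsto v\circ f$ is a bijection from $W^{1,2}(\Sp)$ onto $\V$.
\end{enumerate}
\end{lemm}
\begin{proof}
Take $u$ from Lemma \ref{lambda} and set $f_1=u_1-\bar z+1/z$ and $f_2=u_2$. Then $f$ is holomorphic except for a simple pole at $0$. Property (b) holds because $1/z=\bar z$ on $\T$. If $f_2$ were a constant $c$, the Hardy space function $z(f_1-c)$ would vanish almost everywhere on $A$, and hence identically. This is impossible, so $f$ is open on both hemispheres.

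We claim that $\varphi\circ f\in\V$ for every $\varphi\in C^\infty(\Sp)$. Cutting off the term $1/z-\bar z$ near $0$ gives $\tilde f\in\V$ that agrees with $f$ outside a small disk. The space $\V$ is weakly closed, so it is stable under composition with Lipschitz functions on $\mathbb C$. Hence $\varphi\circ\tilde f\in\V$. The difference $\varphi\circ f-\varphi\circ\tilde f$ lies in $C_c^\infty(Z_1)$, and the claim follows.

Let $N(w)$ be the number of preimages of $w$ under $f$. It is integrable over $\Sp$. By \eqref{iso} and a change of variables,
\[
\int_{\Sp}N\,d\varphi\wedge d\xi=0\qquad\text{for all }\varphi,\xi\in C^\infty(\Sp).
\]
So $N$ is almost everywhere constant. A small disk about the pole covers a neighbourhood of $\infty$ exactly once. The preimages outside that disk contribute a function that is integrable with respect to Euclidean area. Hence $N=1$ almost everywhere. Since $f$ is open, it is injective, and (a) holds.

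By (a), the pullback $f^*$ is a unitary map from the square integrable forms on $\Sp$ onto $\mathcal L$, and it commutes with $*$. Approximation by smooth functions and \eqref{poinc} give $v\circ f\in\V$ for every $v\in W^{1,2}(\Sp)$. The Hodge decomposition on $\Sp$ now yields
\[
\mathcal L=f^*dW^{1,2}(\Sp)\oplus *f^*dW^{1,2}(\Sp)\subset d\V\oplus*d\V .
\]
As $d\V\perp*d\V$, we get $d\V=f^*dW^{1,2}(\Sp)$, which gives (c). Proposition \ref{hodge} gives $\V=\W$.
\end{proof}

\begin{lemm}\label{homeo}
In the situation of Lemma \ref{univ}, $f^{-1}\colon\Omega\to\ZZ$ extends to a homeomorphism $\Pi\colon\Sp\to\ZZ$.
\end{lemm}
\begin{proof}
By Lemma \ref{unique}, $\nu$ has full support. Let $m\colon\T\to\T$ be an orientation-preserving homeomorphism that pulls arc length back to a multiple of $\nu$. Both $m$ and $m\circ g^{-1}$ are Lipschitz. Their radial extensions to $\overline Z_1$ and $\overline Z_2$ define a Lipschitz homeomorphism $\Phi\colon\ZZ\to\Sp\subset\mathbb R^3$. By a \emph{disk} about $p\in\ZZ$ we mean the preimage of a round disk centred at $\Phi(p)$. For small disks $B$, the sets $Z_i\cap B$ and $Z_i\setminus\overline B$ are connected.

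\emph{Continuity.} Fix $z_0\in\Sp\setminus\Omega$, and let $\gamma_r$ be the circle of radius $r$ about $z_0$. By (c), the coordinates of $\Phi\circ f^{-1}$ agree almost everywhere with functions in $W^{1,2}(\Sp)$. They are also continuous on $\Omega$. Fubini's theorem and the Cauchy--Schwarz inequality give
\[
\int_0^1\big(\operatorname{diam}\Phi(f^{-1}(\gamma_r\cap\Omega))\big)^2\,\frac{dr}r<\infty .
\]
So there are $r_k\to0$ for which the nonempty sets $f^{-1}(\gamma_{r_k}\cap\Omega)$ converge to a point $p$.

Let $B$ be a small disk about $p$. For large $k$, the connected set $f(Z_i\setminus\overline B)$ misses $\gamma_{r_k}$. It contains a fixed point other than $z_0$, so for large $k$ it misses $B(z_0,r_k)$. Thus $f^{-1}(z)\to p$ as $z\to z_0$ in $\Omega$. The point $p$ lies on the seam, since otherwise $z_0=f(p)\in\Omega$. As $\Omega$ is dense, we obtain a continuous surjection $\Pi$ that maps $\Sp\setminus\Omega$ into the seam.

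\emph{Injectivity.} Let $p$ lie on the seam. The fibre $E=\Pi^{-1}(p)$ is the decreasing intersection of the sets $\overline{f(B\cap Z_1)}\cup\overline{f(B\cap Z_2)}$ over small disks $B$ about $p$. The two closures meet, by (b) and $\nu(B)>0$. Hence $E$ is a continuum.

Fix $z_0\in E$ and put $v=\sigma(z_0,\cdot)$. By (c), there are Lipschitz functions $u_n$ on $\ZZ$ converging to $v\circ f$. The functions $v_n=u_n\circ\Pi$ are continuous, constant on $E$, and belong to $W^{1,2}(\Sp)$ by (c). Also $dv_n\to dv$ in $L^2$. After adding constants and passing to a subsequence, $v_n\to v$ uniformly on almost every circle about $z_0$. If $E$ were not a point, it would meet two such circles. The radii of these circles would both equal $\lim v_n(z_0)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{123}]
Lemma \ref{lambda} gives ``(2)$\Rightarrow$(3)''.

Assume (3). By Lemma \ref{homeo}, $g$ is a welding homeomorphism with $\phi_i=f_i$, and $\Pi$ is the map in (G3). Let $\varphi$ be Lipschitz on $\Sp$. Then $u=\varphi\circ\Pi^{-1}$ is continuous and belongs to $\V$.

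For a Lipschitz function on $\ZZ$, the pointwise Lipschitz constant is an upper gradient, and it equals the norm of the gradient almost everywhere. Lipschitz approximants of $u$ are therefore Cauchy in $N^{1,2}(\ZZ)$. So $u$ agrees almost everywhere with some $\tilde u\in N^{1,2}(\ZZ)$. Along almost every path, $u$ and $\tilde u$ are continuous and agree at almost every time, hence at every time. Thus $u\in N^{1,2}(\ZZ)$, and (G3) gives (1).

Assume (1), and let $\varphi\in C^\infty(\Sp)$. By (G3) and density in energy, $\varphi\circ\Pi^{-1}$ is a weak limit in $\W$ of Lipschitz functions, so it lies in $\V$. Given $\alpha\in\mathcal L$, transfer it conformally to $\Omega_1\cup\Omega_2$, extend it by zero, and write it as $da+*db$ on $\Sp$. Approximating $a$ and $b$ by smooth functions shows that $\alpha\in d\V\oplus*d\V$. Proposition \ref{hodge} gives (2).
\end{proof}

\begin{rem}
Under these conditions, $\W$ is the pullback of $W^{1,2}(\Sp)$. In particular, the welding curve is removable for continuous $W^{1,2}$-functions.
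\end{rem}

\section{Tangents of welding curves}\label{tangents}
The set $\CC\setminus\Tn(\CC)$ need not be compact. The next proposition, which involves no welding curve, lets us pass to its compact subsets up to null sets.

\begin{prop}\label{flat}
Suppose that $\nu$ has full support. The real or complex functions in $\W$ that are constant near $\nu$-almost every point of the seam are dense in $\W$.
\end{prop}
\begin{proof}
Let $u\in\W$. For $x$ on the seam, set $\eta_{x,r}=\min\{1,(2-d(x,\cdot)/r)^+\}$. We first show that for $\nu$-almost every $x$ there are constants $c_{x,r}$ with
\begin{equation}\label{cost}
\|\eta_{x,r}(u-c_{x,r})\|^2=o(r)\qquad\text{as }r\to0.
\end{equation}
Almost every $x\in A$ has the following two properties.
\begin{itemize}
\item The distribution function of $\nu$ has a positive derivative at $x$.
\item The energies of $u_1$ in $B(x,r)\cap Z_1$ and of $u_2$ in $B(g(x),r)\cap Z_2$ are $o(r)$; see \cite[Section 2.4.3]{EG}.
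\end{itemize}
Fix such an $x$. By (G1), the ball of radius $2r$ about $x$ in $\ZZ$ is contained in the union of two closed half-disks $D_1,D_2$. They have radius $Cr$ and centres $x$ and $g(x)$, where $C$ depends on $x$. If $c_i$ is the mean of $u_i$ over $D_i$, then
\[
\frac1{r^2}\int_{D_i}|u_i-c_i|^2+\frac1r\int_{D_i\cap\T}|u_i-c_i|^2\,dx\le C'\int_{D_i}|\nabla u_i|^2=o(r).
\]
The arc $J$ of points of the seam within distance $r$ of $x$ has $\nu(J)=2r$. The traces match $\nu$-almost everywhere on $J$, so
\[
2r|c_1-c_2|^2\le2\int_J|u_1-c_1|^2\,d\nu+2\int_J|u_2\circ g-c_2|^2\,d\nu=o(r^2).
\]
Since $\eta_{x,r}$ is $r^{-1}$-Lipschitz, \eqref{cost} follows with $c_{x,r}=c_1$.

Now suppose that $u$ is locally constant on a finite, possibly empty, union $O$ of balls centred on the seam. Let $S$ be the part of the seam outside $\overline O$, and let $\epsilon>0$. Apply Vitali's covering theorem on the seam. It gives finitely many balls $B(x_j,2r_j)$ that are disjoint from one another and from $\overline O$, cover at least half of the measure of $S$, and make the left side of \eqref{cost} at most $\epsilon r_j$. The function
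\[
u'=u-\sum_j\eta_{x_j,r_j}(u-c_{x_j,r_j})\in\W
\]
satisfies $\|u'-u\|^2\le\epsilon\,\nu(\T)$. It equals $u$ on $O$ and is constant on each $B(x_j,r_j)$. These smaller balls cover at least a quarter of the measure of $S$.

Start with $O=\emptyset$ and iterate, with errors whose sum is as small as we wish. The limit has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{123}, it remains to compare (2) and (4).

Assume (2). Then (1) holds, so $g$ has a welding curve $\CC$. Let $E$ be as in (4), and let $F$ be holomorphic on $\Sp\setminus E$ with finite Dirichlet integral. By (G2), the pair $F\circ\phi_i$ matches almost everywhere on $A$. Hence $F$ is constant, and $E$ has zero absolute area.

Assume (4). No nondegenerate arc has zero absolute area, so (G2) shows that $\nu$ has full support. Thus $\Pi$ is a homeomorphism. Let $u\in\W$ be complex and locally constant on an open set $O$ that contains $\nu$-almost all of the seam. By (G2) and (4), the compact set $E=\CC\setminus\Pi^{-1}(O)$ has zero absolute area.

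The function $v=u\circ\Pi$ lies in $W^{1,2}_{\rm loc}(\Sp\setminus E)$, has finite energy, and satisfies $dv=0$ on $\CC\setminus E$. By Lemma \ref{ned}, its Jacobian has integral zero over $\Sp$. By conformal invariance, $\|\partial u\|_{\mathcal L}=\|\bar\partial u\|_{\mathcal L}$. Proposition \ref{flat} extends this identity to every $u\in\W$. So a holomorphic pair in $\W$ is constant, which is (2).
\end{proof}

\section{Mappings of finite distortion}\label{fd}
A homeomorphism $\psi$ of $\overline Z_2$ has \emph{exponentially integrable distortion} if $\psi\in W^{1,1}(Z_2)$ and $|D\psi|^2\le KJ_\psi$ almost everywhere, where $K\ge1$ and $e^{pK}\in L^1$ for some $p>0$. We use two known theorems.

\begin{itemize}
\item[(D1)] \cite{KKM} Let $G\in W^{1,1}_{\rm loc}$ map a planar domain into $\mathbb C$. Suppose $|DG|^2\le KJ_G$, with $J_G$ and $e^{pK}$ locally integrable. Then $G$ has a continuous representative, which is either constant or open.
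\item[(D2)] \cite{Dav}, \cite[Chapter 20]{AIM} Let $\mu$ be a compactly supported Beltrami coefficient, and suppose that $K=(1+|\mu|)/(1-|\mu|)$ satisfies $e^{pK}\in L^1_{\rm loc}$. Then $\psi_{\bar z}=\mu\psi_z$ has a unique orientation-preserving homeomorphic $W^{1,1}_{\rm loc}$-solution fixing $0,1,\infty$.
\end{itemize}

\subsection{Sufficient conditions}

\begin{lemm}\label{jump}
Let $\psi$ extend $g$ with exponentially integrable distortion, and let $F_1,F_2$ be as in Theorem \ref{main}(2). Then $G=F_2\circ\psi$ lies in $W^{1,1}(Z_2)$ and satisfies $|DG|^2\le KJ_G$ with $J_G\in L^1$. The traces of $G$ and $F_1$ agree almost everywhere on $A$. If they agree almost everywhere on $\T$, then $F_1$ and $F_2$ are constant.
\end{lemm}
\begin{proof}
For $v$ smooth in $Z_2$, the chain rule and the area inequality give
\begin{equation}\label{chain}
\int_{Z_2}|\nabla v|^2\circ\psi\;J_\psi\le\|\nabla v\|_2^2,\qquad \|\nabla(v\circ\psi)\|_1\le\|K\|_1^{1/2}\|\nabla v\|_2 .
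\end{equation}
This proves the first assertion. It also shows that $F_2(r\psi)\to G$ in $W^{1,1}(Z_2)$ as $r\downarrow1$. The boundary values $F_2(rg(x))$ converge to $F_1(x)$ for almost every $x\in A$, which proves the second assertion.

If the traces agree on $\T$, then $F_1$ and $G$ together define a map in $W^{1,1}(\Sp,\mathbb C)$, to which (D1) applies in charts. There is no continuous open map from $\Sp$ to $\mathbb C$, so this map is constant.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{david}]
We verify condition (2) of Theorem \ref{main}. Use the coordinates $z=e^{ix-y}$, $0<y<1$, and put $w=|F_1(z)-G(1/\bar z)|$. By Lemma \ref{jump}, $w\in W^{1,1}$, its trace vanishes almost everywhere on $A$, and
\[
|\nabla w|\le\sqrt K\rho,\qquad \rho\in L^2,\quad e^{pK}\in L^1,
\]
where $K$ now denotes the reflected distortion. It suffices to show that the trace of $w$ is zero. Suppose it is not. Then $\int w(x,t)\,dx\ge c>0$ for all small $t$.

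Let $k$ be large, $t=2\pi2^{-k}$, and $L\ge L_k$. Choose $E\subset A$ with $|E\cap I|=e^{-L}$ for every $I\in\mathcal D_k$. Put $\mu=te^L\chi_E$, and let $\mu_y(x)$ be the mean of $\mu$ over $[x-y,x+y]$. For $0<y\le t$,
\[
\int\mu_y\,dx=2\pi,\qquad\mu_y\le 2t\min\{e^L,1/y\},\qquad\mu_t\ge\tfrac12 .
\]
Consider the identity
\[
\int w(x,y)\mu_y(x)\,dx=\frac12\int_{-1}^1\int w(x+\tau y,y)\mu(x)\,dx\,d\tau .
\]
Its right side vanishes at $y=0$. Differentiating in $y$ and integrating over $(0,t)$, we obtain
\begin{equation}\label{basic}
\frac c2\le\sqrt2\int_0^t\!\!\int\sqrt K\rho\,\mu_y\,dx\,dy .
\end{equation}

By considering separately the cases $K\le\frac4p\log\frac1y$ and $K>\frac4p\log\frac1y$, we see that
\[
\sqrt K\le C\sqrt{\log(1/y)}+Cy\,e^{pK/2}.
\]
The second term contributes $O(t)$ to \eqref{basic}, since $y\mu_y\le2t$ and $e^{pK/2}\rho\in L^1$.

For the first term, substitute $y=e^{-s}$ and put $r(s)=e^{-s/2}\|\rho(\cdot,e^{-s})\|_2$. Then $r\in L^2(0,\infty)$. We have $\|\mu_y\|_2^2\le Ct\min\{e^L,1/y\}$. Hence, for large $k$,
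\[
1\le C\sqrt t\int_0^\infty\sqrt s\,r(s)\min\{1,e^{(L-s)/2}\}\,ds\le C\sqrt{tL}\,\Big(1+\int_0^Lr(s)\,ds\Big),
\]
with constants independent of $k$ and $L$.

By Hardy's inequality, $b(L)=L^{-1}(1+\int_0^Lr)$ belongs to $L^2(1,\infty)$. We have shown that $2^k\le CL^3b(L)^2$ whenever $k\ge k_0$ and $L\ge L_k$. Summing the geometric series gives
\[
L^{-3}\sum_{k\ge k_0:\ L_k\le L}2^k\le Cb(L)^2 .
\]
Integration in $L$ yields $\sum2^k/L_k^2<\infty$, contrary to \eqref{series}.
\end{proof}

\begin{lemm}\label{cap}
A Borel set $B\subset\T$ has $\capa B=1$ if and only if every $v\in H^{1/2}(\T)$ that vanishes almost everywhere on $B$ is zero.
\end{lemm}
\begin{proof}
We may assume $|B|>0$. Let $\lambda=dx/2\pi$. For a probability measure $\mu$ as in the definition of $\capa B$, the energy is $\sum_{n\ge1}|\hat\mu(n)|^2/n$. This is a constant multiple of the squared norm of $\mu-\lambda$ in the dual of $H^{1/2}$ modulo constants. So $\capa B=1$ exactly when $0$ lies in the closure of the convex set of all such $\mu-\lambda$.

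If it does, and $v$ vanishes on $B$, then $\int|v|\,d\lambda=\lim\int|v|\,d\mu_n=0$ for suitable $\mu_n$. If it does not, separation gives a real $v\in H^{1/2}$ with mean zero and $\int v\,d\mu\ge1$ for all such $\mu$. Then $(1-v)^+$ is nonzero and vanishes almost everywhere on $B$.
\end{proof}

\begin{proof}[Proof of the criterion in Theorem \ref{qs}]
If $\ZZ$ is quasiconformally equivalent to $\Sp$, then $\V=\W$, and Lemmas \ref{unique} and \ref{cap} give $\capa A=1$. This holds for every $g$.

Conversely, let $\capa A=1$ and let $\psi$ be a quasiconformal extension of $g$ \cite{BA}. In Lemma \ref{jump} we then have $G\in W^{1,2}(Z_2)$. The difference of the traces of $F_1$ and $G$ lies in $H^{1/2}$ and vanishes on $A$, so it is zero. Thus condition (2) of Theorem \ref{main} holds.
\end{proof}

\subsection{Sharpness}
We begin by prescribing the set $A$ for a quasisymmetry.

\begin{lemm}\label{prescribe}
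Let $U\subsetneq\T$ be open and let $\lambda$ be a finite Borel measure on $\T$. There is an orientation-preserving quasisymmetry $\beta$ of $\T$ that is locally bi-Lipschitz on $U$ and maps a subset of $\T\setminus U$ of full $\lambda$-measure to a set of length zero.
\end{lemm}
\begin{proof}
Take a singular doubling measure $\mu$ of mass $2\pi$ \cite{BA}. By Fubini's theorem, we can rotate it so that $\mu\perp\lambda$. Decompose $U$ into Whitney arcs $J$, and set
\[
\mu'=\mu|_{\T\setminus U}+\sum_J\frac{\mu(J)}{|J|}\chi_J\,dx .
\]
Let $\beta$ pull arc length back to $\mu'$. We only need to check that $\mu'$ is doubling.

If an arc $I$ has $\dist(I,\T\setminus U)\ge2|I|$, then the density of $\mu'$ on $2I$ is comparable to a constant. Otherwise, all Whitney arcs meeting $2I$ have length at most $C|I|$, so $\mu'(2I)\le C'\mu(I)$. In this case, either every Whitney arc meeting the middle third of $I$ lies in $I$, or one of them covers a third of $I$. Both alternatives give $\mu'(I)\ge c\mu(I)$.
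\end{proof}

\begin{proof}[Proof of the second parts of Theorems \ref{david} and \ref{qs}]
Let $\sum2^k/\ell_k^2<\infty$, so that $\ell_k\ge2^{k/2}$ for large $k$. Fix a large $k_0$ and put $\delta_k=e^{-\ell_k}$. For each $k\ge k_0$ and each midpoint $c$ of an arc of $\mathcal D_k$, define on $Z_2$
\[
v_c(z)=\min\Big\{1,\frac2{\ell_k}\log^+\frac{|z-c|}{\delta_k}\Big\},\qquad v=\inf_cv_c .
\]
Let $U$ be the union of the arcs $\T\cap\{|z-c|<\delta_k\}$. It is open and dense, and $|U\cap I|\ge e^{-\ell_k}$ for all $I\in\mathcal D_k$ with $k\ge k_0$.

The infimum is locally finite in $Z_2$. So $v$ is locally Lipschitz there, and $v\in W^{1,1}(Z_2)$. It vanishes near $U$. Since $\sum_{k\ge k_0}2^k\sqrt{\delta_k}$ is small, $v=1$ on all rays issuing from a subset of $\T$ of positive measure. Hence the trace of $v$ is not zero.

We have $\int|\nabla v_c|^2\le4\pi/\ell_k$, and $\log|\nabla v_c|\ge\ell_k/4$ wherever $\nabla v_c\ne0$. With $K=\log(e+|\nabla v|)$, it follows that
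\begin{equation}\label{orlicz}
\int\frac{|\nabla v|^2}{K}\le16\pi\sum_{k\ge k_0}\frac{2^k}{\ell_k^2}<\infty .
\end{equation}
Also $e^K=e+|\nabla v|$ is integrable on bounded sets.

Define $\mu=\frac{K-1}{K+1}\,v_{\bar z}/v_z$ on $Z_2$, with $\mu=0$ where $\nabla v=0$, and extend it symmetrically across $\T$. The solution $\psi$ from (D2) preserves $\T$ and $Z_2$, by uniqueness. It is conformal near $U$ and locally quasiconformal in $Z_2$. Its direction of maximal stretching is that of $\nabla v$. Therefore the energy of $\tilde v=v\circ\psi^{-1}$ equals the integral in \eqref{orlicz}, and $\tilde v\in W^{1,2}(Z_2)$.

The trace of $\tilde v$ is not zero. Otherwise we could approximate $\tilde v$ by functions in $C_c^\infty(Z_2)$. The second inequality in \eqref{chain}, which here holds for all $W^{1,2}$-functions, would then give $v\in W^{1,1}_0(Z_2)$.

Apply Lemma \ref{prescribe} to $\psi(U)$ and $\lambda=\psi_*(dx)$. Let $\beta$ also denote a quasiconformal extension of the resulting map to $\overline Z_2$. Then $g=\beta\circ\psi|_{\T}$ has the extension $\beta\circ\psi$, of exponentially integrable distortion. The map $g$ is locally bi-Lipschitz on $U$, and it sends almost all of $\T\setminus U$ into a null set. So $A=U$ up to a null set. Consequently $L_k\le\ell_k$ for $k\ge k_0$, and $\ZZ$ is a topological sphere.

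The function $\tilde v\circ\beta^{-1}\in W^{1,2}(Z_2)$ has a nonzero trace that vanishes almost everywhere on $g(A)$. By Lemma \ref{unique} and Theorem \ref{main}, $\ZZ$ is not quasiconformally equivalent to $\Sp$.

For Theorem \ref{qs}, take $\ell_k=4^k$. Then $v\in W^{1,2}(Z_2)$ already, so the same argument works with $\psi$ the identity. The resulting $g=\beta$ is quasisymmetric.
\end{proof}

\section{Concluding remarks}\label{concl}

\subsection{Quasisymmetries}
The example in Theorem \ref{qs} is a welding homeomorphism of a quasicircle, and $\nu$ has full support. So $\Pi$ is a homeomorphism that is not quasiconformal. This is the situation asked about in Questions 7.3 and 7.5 of \cite{Iko}.

In the other direction, form the set $U$ above with $\ell_k=2k$, and apply Lemma \ref{prescribe} with $\lambda=dx$. This gives quasisymmetries with $|A|$ arbitrarily small, for which $\ZZ$ is quasiconformally equivalent to $\Sp$ by Theorem \ref{david}.

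\subsection{Cantor sets}
We recall the setting of \cite[Section 7.2]{Iko}. Given a Cantor set $E\subset[0,1]$, let $h$ be the homeomorphism of $\mathbb R$ that is the identity outside $[0,1]$ and is absolutely continuous with $h'=\chi_{[0,1]\setminus E}/|[0,1]\setminus E|$ on $[0,1]$. Transfer $h^{-1}$ to the circle by a M\"obius map to obtain $g$. The set $E$ corresponds to a subset $E'$ of the seam with $\nu(E')=0$. There is a $1$-quasiconformal embedding $\psi\colon\ZZ\setminus E'\to\Sp$. Let $F$ be the complement of its image.

\begin{prop}\label{cantor}
The map $\psi$ extends to a quasiconformal homeomorphism $\ZZ\to\Sp$ if and only if $F$ has zero absolute area. This happens for some $E$ with $|E|>0$. It fails for some $E$ that has zero absolute area.
\end{prop}

The first statement was conjectured in \cite[Section 7.2]{Iko}. The other two answer Questions 7.1 and 7.2 there.

\begin{proof}
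We may assume that $\psi$ preserves orientation. Away from $E'$ and two further points, the gluing is real analytic. Points are removable for holomorphic functions with finite Dirichlet integral. So the pairs in Theorem \ref{main}(2) correspond to such functions on $\Sp\setminus F$. Hence $\ZZ$ is quasiconformally equivalent to $\Sp$ exactly when $F$ has zero absolute area. In that case $\Pi^{-1}(E')$ has zero absolute area by (4). So $\psi\circ\Pi$ is M\"obius, and $\psi$ extends.

For the examples we adapt Kahane's $4$-adic construction \cite{Kah}. Start with a $4$-adic interval carrying a density in $(0,1)$. If an interval has density $c$, give its four children the densities
\[
c,\quad c+\delta,\quad c-\delta,\quad c,\qquad\text{where }\delta=\min\{c/2,1-c\}.
\]
This is a bounded martingale. Almost every point lies in a second child infinitely often. At such a point, the densities either tend to $0$ or eventually equal $1$. The limit is therefore $\chi_U$, where $U$ is the union of the open intervals of density $1$. Each interval has density equal to the mean of $\chi_U$ over it, so $U$ is dense. End children keep the density of their parent. Hence adjacent intervals of equal length have densities within a factor $3$, and $\chi_U\,dx$ is doubling.

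First start from $[0,1]$ with density $1/2$. Let $E$ be the support of $\chi_{[0,1]\setminus U}\,dx$, a Cantor set with $|E|=1/2$. The means of $h'$ over adjacent $4$-adic intervals of $\mathbb R$ of equal length are comparable, so $h$ is quasisymmetric. Since $g^{-1}$ is Lipschitz, $A$ has full measure. Theorem \ref{qs} shows that $\psi$ extends.

Next consider the maximal closed $4$-adic intervals $J\subset[0,1]$ that do not contain $1/2$. Run the construction in each of them, with initial density $c_J=|J|$ to the right of $1/2$ and $c_J=|J|^2$ to the left. Let $U$ be the union of the resulting open sets, and define $E$ as before. Then $h=h_0\circ\beta$, where both maps are the identity outside $[0,1]$ and
\[
\beta'=\chi_U/c_J,\qquad h_0'=c_J/|U|\qquad\text{on }J.
\]
Take two adjacent $4$-adic intervals of equal length. Either they lie in the same $J$, or $\beta'$ has mean $1$ on both. So $\beta$ is quasisymmetric. Since $|\beta(E)|=0$, the set $E$ has zero absolute area.

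On the other hand, $h_0'(1/2+x)$ is comparable to $x$ for small $x>0$ and to $x^2$ for small $x<0$. Away from $1/2$ it is bounded above and below. Up to bi-Lipschitz composition, the corresponding circle map is therefore the sewing with exponents $2$ and $3$ on the two sides of a point. That sewing is not a welding homeomorphism, by \cite[Example 1]{Oik} and \cite[Theorem 3]{Vai}; see \cite[Section 7.1]{Iko}. By the measurable Riemann mapping theorem, composition with quasisymmetries preserves the class of welding homeomorphisms. Thus $g$ is not a welding homeomorphism, and $\psi$ does not extend.
\end{proof}

\subsection{Welding homeomorphisms}
The equality $\Lambda(g)=2$ is a sufficient condition, in terms of $g$ alone, for the existence and uniqueness of a conformal welding. It is not necessary, as singular quasisymmetries show. Theorem \ref{main} settles the metric gluing problem, but it does not characterize all welding homeomorphisms.

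\end{document}
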